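\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cInd}{c-Ind}
\newcommand{\coh}{\mathrm H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bD}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sM}{\mathsf M}
\newcommand{\sU}{\mathsf U}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fJ}{\mathfrak J}
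\newcommand{\fP}{\mathfrak P}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title[Ramified automorphic induction for $\GL_N$]{Ramified automorphic induction for $\GL_N$ and the range of zero-dimensional affine Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F=\mathbb F_q((t))$. We determine which supercuspidal representations of $\GL_N(F)$ are cut out by a character from the cohomology of a zero-dimensional extended affine Deligne--Lusztig variety. There is no assumption on $N$, on $q$ or on the ramification.

For every tamely ramified anisotropic torus and every admissible character, we realize the automorphic induction in a variety of explicit dimension, which is zero whenever this is possible. Ivanov's expectation that zero-dimensional varieties suffice for a totally tamely ramified torus holds for all admissible characters exactly when $\gcd(N,q^l+1)\le 2$ for all $l$. It fails for $\GL_3$ if $q\equiv 2 \bmod 3$.
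\end{abstract}

\maketitle

\section{Introduction}

Deligne and Lusztig \cite{DL} turn a character of a maximal torus in a finite reductive group into a representation of the group, using the cohomology of a variety on which both act. Over a local field the corresponding operation is automorphic induction. The new difficulty is that a torus may be ramified, so that the Frobenius alone does not describe it.

Let $F=\mathbb F_q((t))$ have characteristic $p$, and let $G=\GL_N$ with $N\ge2$. Ivanov \cite{Iv1} treats ramified tori by imposing one Deligne--Lusztig condition for each generator of a Galois group. The resulting \emph{extended affine Deligne--Lusztig varieties} $X$ carry a left action of $G(F)$. A second group acts on the right, and in good cases it maps onto the torus modulo an open subgroup. Let $\chi$ be a sufficiently general character of a maximal torus which is anisotropic modulo the centre. Conjecture 1.1 of \cite{Iv1} says that, for suitable $X$, the representation $\coh_c^*(X)[\chi]$
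\begin{itemize}
\item[(A)] is irreducible and supercuspidal,
\item[(B)] determines $\chi$ up to Galois conjugation, and
\item[(C)] is the representation provided by the theory of types.
\end{itemize}
Expectation (E) of \cite{Iv1} adds that $X$ can be taken zero-dimensional if the torus is totally tamely ramified. The main theorem of \cite{Iv1} establishes all this for the tame tori of $\GL_2$. We extend that theorem to $\GL_N$, and we find the exact range of the zero-dimensional varieties.

\subsection*{Zero-dimensional varieties}
Bushnell and Kutzko attach to an irreducible supercuspidal representation $\pi$ of $G(F)$ a subfield $K=F[\beta]$ of $M_N(F)$ and a finite symplectic space $V=J^1/H^1$. This space is a bimodule over the residue field $k_K$, and $K^\times$ acts on it by conjugation (Section \ref{sec:types}). We say that $X$ has \emph{principal level} if its level subgroup is a principal congruence subgroup $I^m$ of an Iwahori subgroup, as in the main theorem of \cite{Iv1}.

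\begin{thm}\label{thm:zero}
For an irreducible supercuspidal representation $\pi$ of $\GL_N(F)$ the following are equivalent.
\begin{itemize}
\item[(a)] $\pi\cong\coh_c^0(X)[\lambda]$ for a zero-dimensional extended affine Deligne--Lusztig variety $X$ and a character $\lambda$ of the group acting on the right.
\item[(b)] The same holds with $X$ of principal level.
\item[(c)] $[K:F]=N$, and $V$ has a $K^\times$-stable Lagrangian $k_K$-sub-bimodule.
\end{itemize}
\end{thm}

In (a) the splitting field, the generators, the level and the relative positions are all arbitrary.

\subsection*{Tamely ramified tori}
Let $E/F$ be tamely ramified of degree $N$. An admissible character $\chi$ of $E^\times$ defines a supercuspidal representation $\pi_\chi$ \cite{BH}. In \eqref{eq:d} we read off an integer $d(\chi)\ge0$ from the Howe factorization of $\chi$. If $E/F$ is totally ramified, $d(\chi)$ is the number of symmetric Galois orbits of roots at which $\chi$ has an even jump.

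\begin{thm}\label{thm:tame}
Let $\chi$ be an admissible character of $E^\times$ of level $m$.
\begin{itemize}
\item[(i)] There is an extended affine Deligne--Lusztig variety $X$ of pure dimension $d(\chi)$ such that $\coh_c^i(X)[\chi]=0$ for $i\ne d(\chi)$ and
\[R_\chi:=\coh_c^{d(\chi)}(X)[\chi]\cong\pi_{\chi\varepsilon}.\]
Here $\varepsilon$ is a tamely ramified character with $\varepsilon^2=1$, depending only on $\chi|_{U_E^1}$. The map $(E/F,\chi)\mapsto R_\chi$ is a bijection from the isomorphism classes of admissible pairs of degree $N$ onto those of essentially tame supercuspidal representations.
\item[(ii)] If $d(\chi)=0$, then $X$ can be taken of principal level $I^m$.
\item[(iii)] If $d(\chi)>0$, then neither $\pi_\chi$ nor $R_\chi$ satisfies the conditions of Theorem \ref{thm:zero}.
\end{itemize}
\end{thm}

For the ramified torus of $\GL_2$ one has $d(\chi)=0$ and $\varepsilon=1$. In that case (ii) also realizes the non-minimal pairs directly, as anticipated after Definition 4.1 of \cite{Iv1}. In higher rank we obtain the following answer to (E).

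\begin{cor}\label{cor:E}
Let $E/F$ be totally tamely ramified of degree $N$.
\begin{itemize}
\item[(i)] One has $d(\chi)=0$ for all admissible $\chi$ if and only if $\gcd(N,q^l+1)\le2$ for all $l\ge1$.
\item[(ii)] If the level $m$ of $\chi$ is prime to $N$, then $d(\chi)=0$ if and only if $m$ is odd or $q$ has odd order modulo $N$.
\item[(iii)] Let $N$ be an odd prime, $q$ a non-square modulo $N$, and $m$ even and prime to $N$. Then $\pi_\chi$ is not compactly induced from a character of any open subgroup.
\end{itemize}
\end{cor}

By (iii), the failure of (E) cannot be repaired by using another discrete $G(F)$-set with open stabilizers.

\subsection*{Relation to earlier work}
Ivanov \cite{Iv2} found zero-dimensional realizations of many wildly ramified representations of $\GL_2$ in characteristic $2$. As in Theorem \ref{thm:zero}, he uses characters of the whole group acting on the right.

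For tame tori in reductive groups, Ivanov and Nie \cite{IN} realize regular supercuspidal representations by a different construction, for large $q$ and $p$ prime to the order of the Weyl group. They ask how it compares with \cite{Iv1}. Takaya \cite{Tak} computes the cohomology of Deligne--Lusztig varieties of Heisenberg groups for all $p$, in the absence of symmetric ramified roots; see also \cite{LNY} for related work. The variety in Theorem \ref{thm:tame}(i) is built from a Lagrangian. This idea is taken from \cite{IN}, where it is credited to X.~Zhu and extends \cite{CS,Ni}. Section \ref{sec:coh} is parallel to computations in \cite{IN,Tak}. What part (i) adds is that varieties of this kind are extended affine Deligne--Lusztig varieties, for all tame anisotropic tori of $\GL_N$ and all $q$.

The main new results are Theorem \ref{thm:zero}, Theorem \ref{thm:tame}(ii),(iii) and Corollary \ref{cor:E}. The link between monomial representations and invariant Lagrangians is classical for finite groups \cite{Da}.

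Two limitations should be stated. First, if $d(\chi)>0$, our level subgroup is only normal in a subgroup of the Iwahori group, whereas \cite{Iv1} defines the right action for normal subgroups of the Iwahori group. Thus (A)--(C) are proved for tame tori with this wider class of levels, up to the sign $(-1)^{d(\chi)}$ and the twist $\varepsilon$. We do not know whether normal levels suffice when $d(\chi)>0$. Second, for characters of a wildly ramified torus we prove only (A), for minimal characters of large odd depth (Proposition \ref{prop:wild}).

\subsection*{Outline}
Section \ref{sec:def} recalls the varieties and relates the zero-dimensional ones to orders. Section \ref{sec:geom} describes the varieties attached to tame tori. The results above are proved in Section \ref{sec:rep}. The cohomology computations needed there are postponed to Section \ref{sec:coh}.

\section{Extended affine Deligne--Lusztig varieties of higher level}\label{sec:def}

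\subsection{Preliminaries}
Put $k=\mathbb F_q$, $\breve F=\bar k((t))$ and $A=M_N(F)$. For a complete discretely valued extension $K$ of $F$, the symbols $\cO_K$, $\fp_K$, $k_K\subseteq K$ and $U_K^j$ have their usual meaning. Fix a character $\psi$ of $F$ which is trivial on $\fp_F$ but not on $\cO_F$. Representations are smooth, with coefficients in $\overline{\mathbb Q}_\ell$ for some $\ell\ne p$. Varieties are reduced and are considered up to universal homeomorphism.

Let $L=E'\breve F$ for a finite Galois extension $E'/F$. Let $u$ be a uniformizer of $L$ and $v$ the normalized valuation. Let $\Sigma$ be a set of topological generators of $\Gamma=\Gal(L/F)$.

\subsection{Main definition}
A \emph{level} is a pair $Q\subseteq P$ of subgroups of $G(L)$ of the following kind. The group $P$ is the unit group of an $\cO_L$-order in $M_N(L)$ and lies in an Iwahori subgroup. The group $Q$ is closed, connected and normal in $P$, contains a congruence subgroup, and has a $\Gamma$-stable conjugate. The level is \emph{principal} if $P=I=\mathfrak I^\times$ is an Iwahori subgroup and $Q=I^m=1+u^m\rad\mathfrak I$. Given $w_\gamma\in G(L)$ for $\gamma\in\Sigma$, put
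\begin{align*}
X_w(Q)&=\{yQ\in G(L)/Q: y^{-1}\gamma(y)\in Qw_\gamma\gamma(Q)\text{ for all }\gamma\in\Sigma\},\\
\tilde P&=\{z\in L^\times P: z^{-1}w_\gamma\gamma(z)\in Qw_\gamma\gamma(Q)\text{ for all }\gamma\in\Sigma\}.
\end{align*}
Then $G(F)$ acts on $X_w(Q)$ from the left, and $\tilde P/Q$ acts freely from the right.

Right translation by $x\in G(L)$ replaces $Q$ by $x^{-1}Qx$ and $w_\gamma$ by $x^{-1}w_\gamma\gamma(x)$. If $x$ makes $Q$ stable under $\Gamma$, we arrive at the equations of \cite[Definition 2.1]{Iv1} with $b=1$. The varieties with right action considered there are among those with $P=I$. In our constructions we translate so that all $w_\gamma=1$, and we then write $X(Q)$.

Groups act on cohomology by push-forward. For a character $\lambda$ of $\tilde P/Q$, the symbol $[\lambda]$ denotes the largest $\lambda$-isotypic quotient.

\subsection{Zero-dimensional varieties and orders}

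\begin{lm}\label{lm:points}
If $X=X_w(Q)$ is zero-dimensional, then
\[\coh_c^0(X)[\lambda]\cong\bigoplus_y\cInd_{H_y}^{G(F)}\lambda_y,\qquad H_y=G(F)\cap yL^\times Py^{-1},\quad\lambda_y(g)=\lambda(y^{-1}gy),\]
where $yQ$ runs through representatives of the $G(F)\times\tilde P$-orbits on $X$.
\end{lm}
\begin{proof}
Let $g\in H_y$ and $z=y^{-1}gy$. Both $yQ$ and $yzQ=gyQ$ lie in $X$, and $z$ normalizes $Q$. Hence $z\in\tilde P$. So $H_y$ is the stabilizer of the $\tilde P$-orbit of $yQ$. As $\tilde P/Q$ acts freely, each such orbit contributes a line to $\coh^0_c(X)[\lambda]$, and $H_y$ acts on this line by $\lambda_y$.
\end{proof}

\begin{prop}\label{prop:order}
Let $E\subseteq A$ be a separable field extension of $F$ of degree $N$. Let $\fD$ be an $\cO_F$-order in $A$, normalized by $E^\times$, with $\fD=\cO_E+\rad\fD$. Let $D_0$ be an open normal subgroup of $D=E^\times\fD^\times$. Then there are a zero-dimensional variety $X=X(I^m)$ and a surjection $\tilde I/I^m\to D/D_0$ such that
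\[\coh_c^0(X)[\lambda]\cong\cInd_D^{G(F)}\lambda\quad\text{for all characters $\lambda$ of $D/D_0$.}\]
\end{prop}
\begin{proof}
Embed $E$ in a finite Galois extension $E'$ of $F$. Let $\mathbf v\in E^N$ be a non-zero vector on which each matrix $z\in E\subseteq A$ acts as the scalar $z$. The Galois conjugates of $\mathbf v$ form a basis of $L^N$. So $a\mapsto a\mathbf v$ is a bijection $A\to E^N$, and it turns right multiplication by $E$ into scalar multiplication. Let $\cL\subseteq L^N$ be the $\cO_L$-lattice spanned by the $\cO_E$-lattice $\fD\mathbf v$.

The group $D$ fixes the homothety class of $\cL$. Conversely, suppose $g\in G(F)$ fixes it. Then the elementary divisors of $g\fD\mathbf v$ with respect to $\fD\mathbf v$ are all equal. Hence $g\fD=\fD z=z\fD$ for some $z\in E^\times$, and $g\in D$.

After rescaling by powers of a uniformizer of $E$, the group $D$ acts on $\cL/u\cL$ through a finite group. The commutator subgroup of $D$ lies in the pro-$p$-group $1+\rad\fD$. So all composition factors of $\cL/u\cL$ are one-dimensional, and $D$ fixes a complete flag. Let $I$ be the Iwahori subgroup fixing $\cL$ and this flag. We have shown that
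\[G(F)\cap L^\times I=D.\]

Enlarge $E'$ inside $L$ so that the Frobenius $\sigma'$ of $L/E'$ stabilizes $I$. Let $\Sigma$ consist of $\sigma'$ and of lifts of all elements of $\Gal(E'/F)$. By the $\sigma'$-condition and Lang's theorem, every point of $X(I^m)$ is represented by some $y\in G(E')$. In particular $X(I^m)$ is zero-dimensional.

Choose $m_0$ with $D\cap I^{m_0}\subseteq D_0$, and choose $\xi\in E'$ of trace $1$. For $y$ as above put $g=\sum_{\gamma\in\Gal(E'/F)}\gamma(\xi y)\in A$. Then
\[y^{-1}g=1+\sum\nolimits_\gamma\gamma(\xi)\bigl(y^{-1}\gamma(y)-1\bigr),\qquad y^{-1}\gamma(y)\in I^m\gamma(I^m).\]
If $m\ge m_0$ is large, independently of $y$, this lies in $I^{m_0}$. Then $y=gz$ with $g\in G(F)$ and $z\in\tilde I\cap I^{m_0}$. So $X(I^m)$ is a single $G(F)\times\tilde I$-orbit. Applying this to the points represented by elements of $\tilde I$ gives $\tilde I=D\cdot(\tilde I\cap I^{m_0})$. This yields the surjection, and Lemma \ref{lm:points} finishes the proof.
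\end{proof}

\section{$\GL_N$, tamely ramified case: geometry}\label{sec:geom}

\subsection{Some preliminaries}

\subsubsection{Coordinates}
Let $E/F$ be tamely ramified of degree $N$ and ramification index $e$. Take $L=\bar k((u))$ with $u^e=t$, and $\Sigma=\{\sigma,\tau\}$, where $\sigma$ is the Frobenius fixing $u$ and $\tau$ generates $\Gal(L/\breve F)$. The group $\Gamma$ acts transitively on $\Omega=\Hom_F(E,L)$.

We identify $A$ with $\mathrm{End}_F(E)$ and $E\otimes_FL$ with $L^\Omega$. Thus $G(L)$ consists of matrices indexed by $\Omega$, we have $\gamma(g)_{\gamma i,\gamma j}=\gamma(g_{ij})$, and $z\in E$ is the diagonal matrix with entries $i(z)$. Let $C$ be the group of $z\in E^\times$ with all $i(z)\in\bar k^\times u^{\bZ}$. Then $E^\times=C\times U_E^1$, and $C/t^{\bZ}$ is finite of order prime to $p$.

As $p\nmid e$, every $\tau$-stable pro-unipotent subgroup $R\subseteq G(L)$ has $H^1(\langle\tau\rangle,R)=1$, and $R^\tau$ is connected if $R$ is. Together with Lang's theorem this gives:
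\begin{equation}\label{eq:lang}
\text{if $R$ is connected and $\Gamma$-stable, each $\Gamma$-stable coset $yR$ meets $G(F)$.}
\end{equation}

\subsubsection{Howe factorization}
A character $\chi$ of $E^\times$ is \emph{admissible} if it does not factor through the norm to a proper subextension, and $\chi|_{U_E^1}$ factors through the norm to a subextension $K$ only if $E/K$ is unramified. Its \emph{level} is the least $m\ge 0$ with $\chi(U_E^{m+1})=1$. By \cite{Ho,Mo}, the restriction $\chi|_{U_E^1}$ determines fields and integers
\[E\supseteq E_0\supsetneq\dots\supsetneq E_s=F,\qquad 0<r_0<\dots<r_{s-1}\le r_s=m,\]
with $E/E_0$ unramified, say of degree $n$. (If $s=0$, then $r_0=m$ may be $0$.) Moreover $\chi=\prod_\nu\phi_\nu\circ\mathrm N_{E/E_\nu}$ on $U_E^1$, where $\phi_\nu$ is a character of $U_{E_\nu}^1$ trivial on $E_\nu\cap U_E^{r_\nu+1}$. For $\nu<s$ there is $c_\nu\in C$ of valuation $-r_\nu$ with $E_\nu=E_{\nu+1}(c_\nu)$ and
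\begin{equation}\label{eq:generic}
\phi_\nu(1+z)=\psi(\tr_{E_\nu/F}(c_\nu z))\quad\text{for }z\in E_\nu\cap\fp_E^{r_\nu}.
\end{equation}

A \emph{$\nu$-block} is a fibre of $\Omega\to\Hom_F(E_\nu,L)$. Put $r(i,j)=0$ if $i,j$ lie in one $0$-block. Put $r(i,j)=r_\nu$ if they lie in one $(\nu+1)$-block but in different $\nu$-blocks; in this case $v(i(c_\nu)-j(c_\nu))=-r_\nu$. The function $r$ is $\Gamma$-invariant and satisfies the ultrametric inequality.

\subsubsection{Even roots}
A \emph{root} is a pair $a=(i,j)$ with $i\neq j$. Its \emph{jump} is $r(a)$, and $-a=(j,i)$. Let $\Phi$ be the set of roots with positive even jump, and $\bar\Phi$ its image in the set of pairs of $0$-blocks. A $\Gamma$-orbit is \emph{symmetric} if it is stable under $a\mapsto-a$. Define
\begin{equation}\label{eq:d}
d_1=n^2\cdot\sharp\{\text{symmetric $\Gamma$-orbits in }\bar\Phi\},\qquad d(\chi)=n-1+d_1.
\end{equation}

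\begin{lm}\label{lm:inertia}
No power of $\tau$ sends an element of $\bar\Phi$ to its negative.
\end{lm}
\begin{proof}
Suppose $\tau'\in\langle\tau\rangle$ exchanges the $0$-blocks of $i$ and $j$, where $r(i,j)=r_\nu$ is even. As $E/E_0$ is unramified, $\langle\tau\rangle$ acts freely on the $0$-blocks. So $\tau'$ has order $2$ and $\tau'(u)=-u$. Then $j(c_\nu)=\tau'(i(c_\nu))=i(c_\nu)$, a contradiction.
\end{proof}

Each $\Gamma$-orbit in $\bar\Phi$ is a union of $\tau$-orbits, which $\sigma$ permutes cyclically. By the lemma, a symmetric orbit consists of an even number $2l$ of them, and $-1$ acts on these as $\sigma^l$. Declare $l$ consecutive ones negative and the others positive. From each pair of opposite non-symmetric orbits declare one negative and the other positive. Pulling back, we get a $\tau$-stable partition $\Phi=\Phi^+\sqcup\Phi^-$ with $\Phi^-=-\Phi^+$. The set
\[\Delta=\Phi^-\cap\sigma\Phi^+\]
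consists of $d_1$ orbits of $\tau$.

\subsection{Level subgroups}
Let $\cJ$ be the unit group of the $\Gamma$-stable order $\fJ_L=\{g: v(g_{ij})\ge r(i,j)/2\}$. Then $\cJ=\sM\ltimes\cJ^1$, where $\sM=\prod_B\GL_B(\bar k)$ is a product over the $0$-blocks and $\cJ^1=\{g\in\cJ: g\equiv1\bmod u\}$. Put
\[\cV=\bigoplus_{a\in\Phi}\fp_L^{r(a)/2}/\fp_L^{r(a)/2+1}=\cV^+\oplus\cV^-,\qquad \bD=\prod_{\nu=0}^s\ \prod_{\nu\text{-blocks }B}U_L^1/U_L^{r_\nu+1}.\]
For $g\in\cJ^1$ let $x(g)\in\cV$ be the family of entries $g_a$, and let $\delta(g)\in\bD$ be the family of principal minors $\det g_{BB}$. Define a bimultiplicative map $b\colon\cV\times\cV\to\bD$ by
\[b(x,y)_B=1+\sum_{(i,j)\in\Phi,\ i\in B,\ j\notin B}x_{ij}y_{ji},\]
and put $[x,y]=b(x,y)b(y,x)^{-1}$. Note that $b$ is trivial on $\cV^+\times\cV^+$ and on $\cV^-\times\cV^-$. Let $T^1$ be the group of diagonal matrices in $\cJ^1$. Let $T^+$ be the kernel and $\bT$ the image of $\delta|_{T^1}$.

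\begin{lm}\label{lm:heis}
Give $\cV\times\bD$ the group law $(x,z)(y,z')=(x+y,zz'b(x,y))$.
\begin{itemize}
\item[(i)] The map $g\mapsto(x(g),\delta(g))$ is a $\Gamma$-equivariant homomorphism. Its image consists of the products $(x,z)(y,1)$ with $x\in\cV^-$, $z\in\bT$, $y\in\cV^+$.
\item[(ii)] Conjugation by $\sM$ preserves $\delta$, $b$ and $\cV^\pm$.
\item[(iii)] The group $T^+$ is connected. Hence $\bT^\Gamma=\delta(U_E^1)$.
\end{itemize}
\end{lm}
\begin{proof}
(i) By the ultrametric inequality, the $a$-entry of $(g-1)(g'-1)$ has valuation at least $r(a)/2+1$. So $x$ is additive. For a $\nu$-block $B$ with complement $B'$ we have
\[(gg')_{BB}=g_{BB}g'_{BB}+g_{BB'}g'_{B'B}.\]
The first summand is $\equiv1\bmod u$ and the second is divisible by $u^{r_\nu}$. Therefore
\[\det(gg')_{BB}\equiv\det g_{BB}\det g'_{BB}\,\bigl(1+\tr(g_{BB'}g'_{B'B})\bigr)\mod u^{r_\nu+1},\]
which is the asserted rule. The group $\cJ^1$ is generated by $T^1$ and by elementary matrices, and $\delta$ is trivial on the latter. Also $[x,y]=\prod_{a\in\Phi}\delta(a^\vee(1+x_ay_{-a}))$ lies in $\bT$. This gives the image.

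(ii) The function $r$ and the sets $\Phi^\pm$ depend only on pairs of $0$-blocks, and every block is a union of $0$-blocks.

(iii) Call the singletons $(-1)$-blocks and put $r_{-1}=0$. In each $\nu$-block with $\nu\ge0$ discard one $(\nu-1)$-block. The minors of the remaining $N$ blocks form a basis of the character group of the diagonal torus. Since $r_{\nu-1}\le r_\nu$, the congruences defining $T^+$ for these blocks imply the others. So $T^+$ is a product of groups $U_L^{r_\nu+1}$. Now apply \eqref{eq:lang}.
\end{proof}

Fix $o\in\Omega$. Each $i\in\Omega$ lies in $\langle\tau\rangle\sigma^jo$ for a unique $0\le j<N/e$, and we order each $0$-block by this exponent. Let $\sU\subseteq\sM$ be the resulting $\tau$-stable group of upper unitriangular matrices. Let $Q^1\subseteq\cJ^1$ be the preimage of $\cV^+\times\{1\}$. With $T$ the diagonal torus, put
\[Q=\sU\ltimes Q^1,\qquad P=T(\cO_L)\,Q.\]
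Let $h(a)=r(a)/2$ if $a\in\Phi^+$ or $a$ is a root of $\sU$, let $h(a)=\lfloor r(a)/2\rfloor+1$ for all other roots, and let $h(i,i)=0$. Thus
\begin{equation}\label{eq:h}
h(a)+h(-a)=r(a)+1.
\end{equation}
The matrices with $v(g_{ij})\ge h(i,j)$ form an order: it is the sum of a triangular $\bar k$-algebra and a two-sided ideal of $\fJ_L$. By Lemma \ref{lm:heis}, its unit group is $P$, and $Q$ is normal in $P$. Moreover $Q$ is generated by $T^+$ and the elementary matrices in $P$, so it is connected.

The reduction of $P$ modulo $u$ is triangular, so $P$ lies in an Iwahori subgroup. The group $Q$ is stable under the entrywise action of $\Gamma$, so a conjugate of $Q$ is $\Gamma$-stable. Hence $Q\subseteq P$ is a level. We put $X=X(Q)$.

\subsection{Structure of $X$}
Fix a uniformizer $\varpi\in C$ of $E_0$; it is also one of $E$. Put $J=\cJ^\Gamma$, $J^1=(\cJ^1)^\Gamma$ and $\bJ=\varpi^{\bZ}J$. Consider
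\begin{align*}
Y_0&=\{g\sU^\tau\in\sM^\tau/\sU^\tau: g^{-1}\sigma(g)\in\sU^\tau\sigma(\sU^\tau)\},\\
S&=\{x\in(\cV^-)^\tau:(\sigma x)_a=x_a\text{ for all }a\in\Phi^-\smallsetminus\Delta\},\\
Y_1&=\{(x,z)\in S\times\bT^\tau: z^{-1}\sigma(z)=[x,\sigma x]\}.
\end{align*}
The Frobenius $\sigma$ respects the orderings of the $0$-blocks, except that it moves an element of exponent $N/e-1$ from the last place to the first. So $Y_0$ is the classical Deligne--Lusztig covering for $\sM^\Gamma\cong\GL_n(k_{E_0})$ and its Coxeter torus $k_E^\times$. It is affine of dimension $n-1$. The variety $S$ is the product of a finite set and an affine space of dimension $d_1$, whose coordinates are the $x_a$ with $a\in\Delta$. The map $Y_1\to S$ is a $\bT^\Gamma$-torsor.

\begin{prop}\label{prop:structure}
\begin{itemize}
\item[(i)] We have $\tilde P=E^\times Q$, and $\chi$ is trivial on $E^\times\cap Q$.
\item[(ii)] Let $Y=X\cap\cJ/Q$. Then
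\[X=\coprod_{g\in G(F)/\bJ}\ \coprod_{j\in\bZ}gY\varpi^j,\qquad Y\cong Y_1\times Y_0.\]
In particular $X$ has pure dimension $d(\chi)$.
\item[(iii)] From the left, $J^1$ acts only on $Y_1$, while $\sM^\Gamma$ acts on $Y_1$ by conjugation and on $Y_0$ by translation. From the right, $U_E^1$ acts only on $Y_1$, through $\delta$, and $k_E^\times$ acts only on $Y_0$. Conjugation by $\varpi$ is trivial on $Y_0$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Let $z\in Q\gamma(Q)$ be diagonal. Reduction modulo $u$ shows that $z\in T^1$, hence $z\in Q^1\gamma(Q^1)$. So $\delta(z)=b(y,-y)=1$ for some $y\in\cV^+$, that is, $z\in T^+$. Thus a diagonal element of $\tilde P$ is $\Gamma$-fixed modulo $T^+$, and \eqref{eq:lang} gives $\tilde P=E^\times Q$. For $z\in U_E^1$, the components of $\delta(z)$ are the conjugates of the norms $\mathrm N_{E/E_\nu}(z)$. So $\chi$ is trivial on $E^\times\cap Q$.

(ii) By the $\tau$-condition, a point of $X$ has a $\tau$-fixed representative $y$. Then $y^{-1}\sigma(y)$ lies in the connected group $\cJ^\tau$, and Lang's theorem gives $y\in G(F)\cJ$. As $\varpi Y=Y\varpi$, the first formula follows.

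Write $g\in\cJ$ as $g_1g_0$ with $g_1\in\cJ^1$ and $g_0\in\sM$. Since $\sM$ normalizes $Q^1$ and $\gamma(Q^1)$, we get $\cJ/Q=\cJ^1/Q^1\times\sM/\sU$ and $Q\gamma(Q)=Q^1\gamma(Q^1)\cdot\sU\gamma(\sU)$. So the conditions on $g$ split into the same conditions on $g_1$ and on $g_0$. Those on $g_0$ define $Y_0$.

By Lemma \ref{lm:heis}, $\cJ^1/Q^1=\cV^-\times\bT$, and the $\tau$-condition says that $(x,z)$ is $\tau$-fixed. The $\sigma$-condition asks for $y\in\cV^+$ and $y'\in\sigma\cV^+$ with
\[\bigl(\sigma x-x,\ z^{-1}\sigma(z)\,b(x,\sigma x)^{-1}\bigr)=\bigl(y+y',\ b(y,y')\bigr).\]
The first coordinates can be matched if and only if $x\in S$. Both $b(y,y')$ and $b(\sigma x,x)$ involve only the pairs of roots $(-a,a)$ with $a\in\Delta$. For these, $y_{-a}=(\sigma x)_{-a}$ and $y'_a=-x_a$. So $b(y,y')=b(\sigma x,x)^{-1}$, and we obtain the equation of $Y_1$.

(iii) This follows from the decomposition $g=g_1g_0$ and Lemma \ref{lm:heis}(ii).
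\end{proof}

\subsection{Passage to principal level}

\begin{prop}\label{prop:principal}
Assume $d(\chi)=0$. Then there is a zero-dimensional variety $X'=X(I^m)$, with $m$ the level of $\chi$, such that $E^\times\subseteq\tilde I\subseteq\tilde P$, $I^m\subseteq Q$, and $\coh_c^0(X')[\chi]\cong\coh_c^0(X)[\chi]$.
\end{prop}
\begin{proof}
Here $\sU=1$, and $h$, $P$, $Q$ are $\Gamma$-stable. So $X=G(F)Q/Q$ by \eqref{eq:lang}. As $h$ defines an order, it satisfies the triangle inequality. In particular $h(i,o)-h(j,o)\le h(i,j)$. Write $i\preceq j$ if equality holds. This relation is transitive, it is antisymmetric by \eqref{eq:h}, and $o$ is its largest element. Refine it to a total order $\le$ and put
\[h'(i,j)=h(i,o)-h(j,o)+\begin{cases}0&\text{if }i\le j,\\1&\text{if }i>j.\end{cases}\]
The conditions $v(g_{ij})\ge h'(i,j)$ define an Iwahori order. Let $I$ be its unit group. We have $h'\le h$, so $P\subseteq I$.

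Since $h'(i,o)=h(i,o)$, the column $o$ of an element of $G(F)\cap I$ satisfies the bounds $h$. As $\Gamma$ is transitive on $\Omega$, so do all columns. Since $\varpi\in uI$, we conclude that
\[G(F)\cap L^\times I=G(F)\cap L^\times P\subseteq\tilde P.\]
By \eqref{eq:h}, every root $a$ satisfies
\[m+h'(a)=m+1-h'(-a)\ge m+1-h(-a)=m-r(a)+h(a)\ge h(a).\]
The diagonal matrices in $I^m$ lie in $T^+$. As $I^m$ is generated by its diagonal and elementary matrices, $I^m\subseteq Q$.

Define $X'$ by the generators $\sigma$, $\tau$ and a positive power of $\sigma$ which acts trivially on $\Omega$. This power stabilizes $I^m$, so $X'$ is zero-dimensional. As $I^m\subseteq Q$, the variety $X'$ maps to $X$. So each of its points is $gzI^m$ with $g\in G(F)$ and $z\in Q\subseteq I$, and then $z\in\tilde I$. Hence $X'$ is a single $G(F)\times\tilde I$-orbit, and $\tilde I=(G(F)\cap L^\times I)(\tilde I\cap Q)\subseteq\tilde P$. By Lemma \ref{lm:points}, both cohomology groups are compactly induced from the character $\chi$ of $G(F)\cap L^\times P$.
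\end{proof}

\section{Representation theory}\label{sec:rep}

\subsection{Some preparations}\label{sec:types}
Let $\pi$ be any irreducible supercuspidal representation of $G(F)$. We use the following results of \cite{BK} (\S3.1, 3.3.2, 3.4.1, 5.1.1, 5.1.8, 5.2.2, 8.4.1).

\begin{itemize}
\item There are a field $F\subseteq K\subseteq A$, an $\cO_F$-order $\fJ\supseteq\cO_K$ with radical $\fJ^1$, and a two-sided ideal $\fH^1$ of $\fJ$, all normalized by $K^\times$, with $\fp_K+(\fJ^1)^2\subseteq\fH^1\subseteq\fJ^1$. Put $n=N/[K:F]$, $J=\fJ^\times$, $J^1=1+\fJ^1$, $H^1=1+\fH^1$ and $\bJ=K^\times J$. The centralizer $G_K\cong\GL_n(K)$ of $K$ meets $J$ in $\GL_n(\cO_K)$, and $\fJ/\fJ^1=M_n(k_K)$.
\item There is a character $\theta$ of $H^1$, normalized by $\bJ$, whose commutator pairing on $V=J^1/H^1=\fJ^1/\fH^1$ is non-degenerate. Let $\eta$ be the unique irreducible representation of $J^1$ containing $\theta$; its dimension is $|V|^{1/2}$. The intertwining of $\eta$ is $J^1G_KJ^1$, and the non-zero intertwining spaces are lines.
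\item We have $\pi=\cInd_{\bJ}^{G(F)}\Lambda$ with $\Lambda|_J=\kappa_0\otimes\varrho$. Here $\kappa_0$ extends $\eta$ and is intertwined by $G_K$, and $\varrho$ is an irreducible cuspidal representation of $J/J^1$.
\end{itemize}
In depth zero, $K=F$, $\fH^1=\fJ^1$ and $\theta=1$. A subgroup of $V$ is \emph{Lagrangian} if it is its own orthogonal complement. The next lemma is well known.

\begin{lm}\label{lm:isotypic}
The $\theta$-isotypic subspace of $\pi$ is $\Lambda$.
\end{lm}
\begin{proof}
By the Mackey formula it suffices to show that $\Hom_{J^1\cap J^g}(\eta,\Lambda^g)=0$ for $g\in G_K\smallsetminus\bJ$. The line of operators intertwining $\eta$ also intertwines $\kappa_0$. So this space is the space of $J^1\cap J^g$-invariants in $\varrho^g$. By the Cartan decomposition, the image of $J^1\cap J^g$ in $(J/J^1)^g$ contains the unipotent radical of a proper parabolic subgroup. As $\varrho$ is cuspidal, there are no invariants.
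\end{proof}

\begin{lm}\label{lm:monomial}
Suppose $\pi\cong\cInd_H^{G(F)}\lambda$ for a character $\lambda$ of an open subgroup $H$. After replacing $H$ by a conjugate, the following hold.
\begin{itemize}
\item[(i)] The index $[J:(J\cap H)J^1]$ divides $\dim\varrho$.
\item[(ii)] If $n=1$, the image $W$ of $J^1\cap H$ in $V$ is a $K^\times$-stable Lagrangian.
\end{itemize}
\end{lm}
\begin{proof}
The restriction $\pi|_{\bJ}$ is a direct sum of representations $\cInd_{\bJ\cap H^g}^{\bJ}\lambda^g$. The $\theta$-isotypic part of such a summand vanishes unless $\theta=\lambda^g$ on $H^1\cap H^g$. In that case it is induced from the character of $(\bJ\cap H^g)H^1$ which extends both. By Lemma \ref{lm:isotypic} exactly one summand contributes, and we may assume it has $g=1$. So $\Lambda$ is induced from a character of $D=(\bJ\cap H)H^1$ extending $\theta$.

The representation of $DJ^1$ induced from this character is a multiple of $\eta$ on $J^1$. Hence $[\bJ:DJ^1]$ divides $\dim\varrho$. As $J$ is normal in $\bJ$, this gives (i).

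If $n=1$, then $\dim\varrho=1$, so $DJ^1=\bJ$ and $[V:W]=[\bJ:D]=|V|^{1/2}$. The subgroup $W$ is isotropic because $\theta$ extends to a character of $D\cap J^1$. It is stable under $D$ and $J^1$, hence under $K^\times$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zero}}
Clearly (b) implies (a).

\emph{(a) implies (c).} By Lemma \ref{lm:points}, $\pi$ is compactly induced from a character of $H=G(F)\cap L^\times\mathfrak R^\times$, where $\mathfrak R$ is an $\cO_L$-order whose unit group lies in an Iwahori subgroup. We conjugate $H$ as in Lemma \ref{lm:monomial}. Determinants of elements of $J$ are units, so
\[J\cap H=(\fJ\cap\mathfrak R)^\times,\qquad J^1\cap H=1+(\fJ^1\cap\mathfrak R).\]
Since $J\cap H$ lies in an Iwahori subgroup, its image $\bar H$ in $\GL_n(k_K)$ has a normal Sylow $p$-subgroup. With $q_K=|k_K|$, the index of $\bar H$ divides $\dim\varrho=\prod_{j=1}^{n-1}(q_K^j-1)$, which is prime to $p$. So $\bar H$ normalizes a Sylow $p$-subgroup of $\GL_n(k_K)$ and therefore lies in a Borel subgroup. The index of a Borel subgroup is $\dim\varrho\cdot(q_K^n-1)/(q_K-1)^n$. This exceeds $\dim\varrho$ if $n\ge2$. Hence $n=1$.

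Now the image $W$ of $\fJ^1\cap\mathfrak R$ in $V$ is a $K^\times$-stable Lagrangian. It is a bimodule over $\fJ\cap\mathfrak R$. This ring acts on $V$ through $\fJ/\fJ^1=k_K$, and it maps onto $k_K$ by Lemma \ref{lm:monomial}(i). This proves (c).

\emph{(c) implies (b).} Let $\fW\subseteq\fJ^1$ be the preimage of the given Lagrangian. Then $\fD=\cO_K+\fW$ is an order with radical $\fW$, and $1+\fW$ is normal in $\bJ$. The restriction of $\Lambda$ to $1+\fW$ is a sum of distinct characters, permuted simply transitively by $J^1/(1+\fW)$. The group $k_K^\times$ has order prime to $p$, so by Glauberman's fixed point lemma it fixes one of them. Let $D$ be the stabilizer of this character in $\bJ$. Then $D\cap J=\fD^\times$ and $DJ^1=\bJ$. By Clifford theory, $\Lambda$, and hence $\pi$, is induced from a character $\lambda$ of $D$.

The group $D$ need not contain $K^\times$, and $K/F$ need not be separable, so we replace $K$. Let $\varpi_K$ be a uniformizer of $K$ and $K_0=Fk_K$. The set $D\cap\varpi_KJ^1$ is a torsor under the pro-$p$-group $1+\fW$ and is stable under conjugation by $k_K^\times$. By the same lemma it meets the centralizer of $K_0$ in $A$, in an open subset. Choose $\varpi'$ in this subset whose characteristic polynomial over $K_0$ is separable. This polynomial is Eisenstein, since $\varpi'$ is topologically nilpotent and its determinant over $K_0$ is a uniformizer.

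Thus $E=K_0[\varpi']$ is a separable field of degree $N$. As $\varpi'\in\fH^1$, we have $\fD=\cO_E+\fW$ and $D=E^\times\fD^\times$. Proposition \ref{prop:order} with $D_0=\ker\lambda$ gives (b). \qed

\subsection{Bushnell--Henniart construction of $\pi_\chi$}
We return to the notation of Section \ref{sec:geom}. We recall the construction from \cite[\S2.3]{BH}; see \cite{Ho,Mo} and \cite[\S7.2]{Tam} for its description through the Howe factorization.

One has $K=E_0$, $\fJ=\fJ_L^\Gamma$, $H^1=\{g\in J^1:x(g)=0\}$ and $V=\cV^\Gamma$, so the two uses of $n,J,J^1,\bJ$ agree. The $\phi_\nu$ define a character $\phi$ of $\bD^\Gamma=\prod_\nu U^1_{E_\nu}/(E_\nu\cap U_E^{r_\nu+1})$, and $\theta=\phi\circ\delta$. Indeed, the $\nu$-th factor of $\phi\circ\delta$ is $\phi_\nu\circ\det$ on the centralizer of $E_\nu$, extended by orthogonal projection onto that centralizer, which is Howe's prescription. By \eqref{eq:generic}, the commutator pairing on $V$ is $\phi([x,y])=\psi(\omega(x,y))$, where
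\[\omega(x,y)=\sum_{\nu<s}\ \sum_{(i,j)\in\Phi,\ r(i,j)=r_\nu}\bigl(i(c_\nu)-j(c_\nu)\bigr)x_{ij}y_{ji}\in\bar k.\]
This is a $\Gamma$-equivariant symplectic form on $\cV$.

Let $\Lambda_w$ be the unique extension of $\eta$ to $\bJ$ which is trivial on $t$, has determinant of $p$-power order, and whose restriction to $J$ is intertwined by $G_K$. Let $\Lambda_t(\chi)$ be the cuspidal representation of $J/J^1=\GL_n(k_{E_0})$ attached to the regular character $\chi|_{k_E^\times}$, extended to $\bJ$ by letting $\varpi$ act as $\chi(\varpi)$. Then
\[\pi_\chi=\cInd_{\bJ}^{G(F)}\bigl(\Lambda_w\otimes\Lambda_t(\chi)\bigr).\]
By \cite[Theorem 2.3]{BH}, this gives a bijection from the isomorphism classes of admissible pairs of degree $N$ onto those of essentially tame supercuspidal representations.

\subsection{Automorphic induction from tame tori}
The group $\bJ=\varpi^{\bZ}\sM^\Gamma\ltimes J^1$ acts on $Y_1$, the first factor acting by conjugation. If $n\ge2$, fix an idempotent $\iota\ne0,1$ in the algebra $M_n(k_{E_0})\subseteq A$ spanned by $\sM^\Gamma$. Then $\cN=1+\iota A(1-\iota)$ is the unipotent radical of a parabolic subgroup $\mathcal P$ of $G(F)$.

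\begin{prop}\label{prop:kappa}
\begin{itemize}
\item[(i)] $\coh_c^i(Y_1)[\chi|_{U_E^1}]$ vanishes for $i\ne d_1$. For $i=d_1$ it is a representation $\kappa$ of $\bJ$ of dimension $|V|^{1/2}$.
\item[(ii)] For $c\in C$ one has $\tr(c;\kappa)=(-1)^{d_1-d_1(c)}|V^c|^{1/2}$, where $d_1(c)$ is the number of $\tau$-orbits of roots $(i,j)\in\Delta$ with $i(c)=j(c)$.
\item[(iii)] If $n\ge2$, then $\kappa$ has a non-zero $J\cap\cN$-fixed vector.
\end{itemize}
\end{prop}
The proof is given in Section \ref{sec:coh}.

\begin{proof}[Proof of Theorem \ref{thm:tame}]
(i) By \cite[\S9]{DL}, the $\chi$-part of the cohomology of $Y_0$ lies in degree $n-1$ and is the cuspidal representation attached to $\chi|_{k_E^\times}$. By Propositions \ref{prop:structure} and \ref{prop:kappa}(i) and the K\"unneth formula, $\coh_c^*(X)[\chi]$ lies in degree $d(\chi)$ and equals
\[R_\chi=\cInd_{\bJ}^{G(F)}\bigl(\kappa\otimes\Lambda_t(\chi)\bigr).\]
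An element $g\in H^1$ acts on $Y_1$ as the central element $\delta(g)\in\bT^\Gamma$, hence on $\kappa$ by $\theta(g)$. Comparing dimensions gives $\kappa|_{J^1}\cong\eta$. So $\kappa\cong\Lambda_w\otimes\varepsilon$ for a character $\varepsilon$ of $\bJ/J^1$.

We claim that $\varepsilon$ factors through the determinant on $\GL_n(k_{E_0})$. (This needs proof only for $\GL_2(\mathbb F_2)$.) Let $n\ge2$. For large $j$, the element $t^j\iota+(1-\iota)\in G_K$ conjugates $J\cap\cN$ into $\ker\Lambda_w$. It intertwines $\Lambda_w|_J$, so $\Lambda_w$ has a non-zero $J\cap\cN$-fixed vector. So has $\kappa$, by Proposition \ref{prop:kappa}(iii).

The images of $J^1\cap\cN$ and $J^1\cap\mathcal P$ in $V$ are orthogonal complements of each other. So $J^1\cap\mathcal P$ acts irreducibly on $\eta^{J^1\cap\cN}$. The group $J\cap\cN$ commutes with $J^1\cap\mathcal P$ modulo $J^1\cap\cN$. By Schur's lemma it acts on $\eta^{J^1\cap\cN}$ by scalars, hence trivially, in both $\kappa$ and $\Lambda_w$. Thus $\varepsilon$ is trivial on transvections, and the claim follows.

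By the claim, $\Lambda_t(\chi)\otimes\varepsilon=\Lambda_t(\chi\varepsilon)$, where $\varepsilon$ also denotes its restriction to $E^\times$. Hence $R_\chi\cong\pi_{\chi\varepsilon}$.

The group $C/t^{\bZ}$ has order prime to $p$, so $\det\Lambda_w$ is trivial on $C$ and
\[\varepsilon^{\dim\eta}=\det\kappa\quad\text{on }C/t^{\bZ}.\]
As $\dim\eta$ is a power of $p$, this determines $\varepsilon$. By Proposition \ref{prop:kappa}(ii), $\kappa|_C$ has integral traces and is therefore self-dual. So $\varepsilon^2=1$. The set of roots with $i(c)=j(c)$ is $\Gamma$-stable, so these traces do not depend on the choice of $\Phi^\pm$. Thus $\varepsilon$ is canonically attached to $(E/F,\chi|_{U_E^1})$. Therefore $\chi\mapsto\chi\varepsilon$ is an involution on the isomorphism classes of admissible pairs, and the bijectivity follows from that of $\chi\mapsto\pi_\chi$.

(ii) This is Proposition \ref{prop:principal}.

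(iii) As $d(\chi\varepsilon)=d(\chi)$, it suffices to treat $\pi_\chi$. Suppose that it satisfies Theorem \ref{thm:zero}(c), with Lagrangian $W$. Then $n=1$ and $K=E$. The space $V\otimes_k\bar k=\cV^\tau$ is a sum of lines indexed by the $\tau$-orbits in $\Phi$. On the line of $(i,j)$, the field $k_E$ acts through $i$ from the left and through $j$ from the right, and conjugation by $\varpi$ is the scalar $i(\varpi)/j(\varpi)$.

These data determine the $\tau$-orbit of $(i,j)$: the restriction $i|_{k_E}$ determines $i$ up to $\langle\tau\rangle$, and then $j$ is known on $k_E$ and on $\varpi$. So $W\otimes\bar k$ is the sum of the lines belonging to a $\Gamma$-stable subset $\Psi\subseteq\Phi$. As $W$ is Lagrangian, $\Phi=\Psi\sqcup-\Psi$. Hence no orbit is symmetric, and $d(\chi)=0$.
\end{proof}

\subsection{The totally ramified torus}

\begin{proof}[Proof of Corollary \ref{cor:E}]
Here $n=1$, $\Omega=\{\tau^io:i\in\bZ/N\}$ and $\sigma\tau\sigma^{-1}=\tau^q$. Via $(\tau^io,\tau^jo)\mapsto j-i$, the $\Gamma$-orbits of roots correspond to the orbits of multiplication by $q$ on $\bZ/N\smallsetminus\{0\}$. Call the order of $j-i$ the order of the root. The orbit of a root is symmetric if and only if its order divides some $q^l+1$.

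(i) Roots of order $2$ do not lie in $\Phi$, by Lemma \ref{lm:inertia}. So the condition is sufficient. If it fails, there is a symmetric orbit of roots of order $>2$, and it suffices to find $\chi$ for which all roots of order $>2$ have jump $2$. For odd $N$ take $s=1$ and $c_0=\varpi^{-2}$. For even $N$ take $s=2$, $E_1=F(\varpi^2)$, $c_0=\varpi^{-1}$ and $c_1=\varpi^{-2}$.

(ii) All roots have jump $m$. If $m$ is odd, then $\Phi=\emptyset$. If $m$ is even, then $N$ is odd and $\Phi$ contains all roots. In that case $d(\chi)=0$ if and only if no prime factor of $N$ divides any $q^l+1$. This means that $q$ has odd order modulo $N$.

(iii) We have $|V|=q^{N-1}$, and $\varpi$ acts on $V$ with order $N$ and without non-zero fixed vectors. So every $\varpi$-stable subgroup has order $\equiv1\bmod N$. A Lagrangian has order $q^{(N-1)/2}\equiv-1\bmod N$. Now apply Lemma \ref{lm:monomial}(ii).
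\end{proof}

\subsection{Arbitrary anisotropic tori}
Let $E\subseteq A$ be any separable field extension of degree $N$. Let $\fP$ be the radical of the hereditary order normalized by $E^\times$. The orthogonal projection $\pr\colon A\to E$ for the trace form is $E$-bilinear. So there is $w\ge0$ with $\pr(\fP^j)=\fp_E^{j-w}$ for all $j$.

\begin{prop}\label{prop:wild}
Let $j>w$. There are a zero-dimensional variety $X$ of principal level and a surjection $\tilde I\to E^\times/U_E^{2j-w}$ with the following property. Let $\beta\in E$ have valuation $1-2j$, generate $E$, and be minimal over $F$ in the sense of \cite{BK}. Let $\chi$ be a character of $E^\times$ with $\chi(1+z)=\psi(\tr(\beta z))$ for $z\in\fp_E^{2j-1-w}$. Then $\coh_c^0(X)[\chi]$ is irreducible and supercuspidal.
\end{prop}
\begin{proof}
Choose an additive retraction $\varsigma\colon\fp_E^{j-w}\to\fp_E^j$. The map $1+y\mapsto1+\varsigma(\pr y)$ is a homomorphism $1+\fP^j\to E^\times/U_E^{2j-w}$. It is invariant under conjugation by $E^\times$ and is the natural map on $U_E^j$. So it combines with the natural map on $E^\times$ to a surjection $\rho$ from $D=E^\times(1+\fP^j)$ onto $E^\times/U_E^{2j-w}$. Proposition \ref{prop:order}, for $\fD=\cO_E+\fP^j$ and $D_0=\ker\rho$, gives $X$ with $\coh^0_c(X)[\chi]=\cInd_D^{G(F)}(\chi\circ\rho)$.

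On $1+\fP^j$ the character $\chi\circ\rho$ factors through $\pr$. So it is $1+y\mapsto\psi(\tr(\beta'y))$ with $\beta'\in E$, and restriction to $1+\fP^{2j-1}$ shows that $\beta'\in\beta U_E^1$. Thus $\beta'$ is minimal and generates $E$. By \cite[1.5.8]{BK} the intertwining of this character is $D$. Hence the induced representation is irreducible and supercuspidal.
\end{proof}

If the ramification index of $E/F$ is even, every minimal generator of $E$ has odd valuation. For such tori the parity condition in the proposition is automatic.

\section{Cohomology computations}\label{sec:coh}

We prove Proposition \ref{prop:kappa}, writing $[\chi]$ for $[\chi|_{U_E^1}]$. The space $\cV$ is graded by $\bar\Phi$. For a $\Gamma$-stable graded subspace $\cV'$, let $S(\cV')\subseteq S$ and $Y_1(\cV')\subseteq Y_1$ be the closed subvarieties where $x\in\cV'$.

\subsection{The local system}
Since $\chi=\phi\circ\delta$ on $U_E^1$, the $\chi$-part of the direct image of the constant sheaf along $Y_1\to S$ is the pull-back, under $x\mapsto[x,\sigma x]$, of the Lang local system of $\phi$ on $\bD^\tau$. This map takes values in the vector group $(\prod_{\nu<s}\prod_BU_L^{r_\nu}/U_L^{r_\nu+1})^\tau$. By \eqref{eq:generic}, $\phi$ is given there by $\psi$ and a $k$-rational linear form, which sends $[x,y]$ to $\omega(x,y)$. Hence
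\begin{equation}\label{eq:AS}
\coh_c^*(Y_1(\cV'))[\chi]=\coh_c^*\bigl(S(\cV'),\cL_\psi(\omega(x,\sigma x))\bigr),
\end{equation}
where $\cL_\psi$ is the Artin--Schreier sheaf, with the sign convention matching $[\chi]$.

\begin{lm}\label{lm:AS}
If $\omega$ is non-degenerate on $\cV'$, then \eqref{eq:AS} is concentrated in degree $\dim S(\cV')$ and has dimension $|\cV'^\Gamma|^{1/2}$.
\end{lm}
\begin{proof}
By the K\"unneth formula we may assume that $\cV'$ lies over one symmetric orbit, or over one pair of opposite non-symmetric orbits. In the second case $S(\cV')=(\cV'\cap\cV^-)^\Gamma$ is a finite set of the required cardinality.

In the first case let the orbit consist of $2l$ orbits of $\tau$. Let $Z$ be the space of $\tau$-fixed vectors of $\cV'$ supported on $\Delta$. Then $\xi\mapsto x=\xi+\sigma\xi+\dots+\sigma^{l-1}\xi$ identifies $Z$ with $S(\cV')$, and
\begin{equation}\label{eq:herm}
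\omega(x,\sigma x)=\omega(\xi,\sigma^l\xi).
\end{equation}
As $p\nmid e$, the form $\omega$ is non-degenerate on the $\tau$-invariants of $\cV'$. So $\omega(\xi,\sigma^l\xi')$ is a non-degenerate $q^l$-sesquilinear form on $Z$. By the Lang--Steinberg theorem, there are linear coordinates in which \eqref{eq:herm} equals $\sum_j\xi_j^{q^l+1}$. The cohomology $\coh_c^*(\mathbb A^1,\cL_\psi(\xi^{q^l+1}))$ lies in degree $1$ and has dimension $q^l$ \cite[\S3]{De}. So \eqref{eq:AS} lies in degree $\dim Z$ and has dimension $q^{l\dim Z}$. Finally $\dim_k\cV'^\Gamma=2l\dim Z$.
\end{proof}

Taking $\cV'=\cV$ proves Proposition \ref{prop:kappa}(i).

\subsection{Traces of tame elements}
Let $c\in C$. Its action on $Y_1$ has order prime to $p$ and commutes with the $p$-group $\bT^\Gamma$. Its fixed locus is $Y_1(\cV^c)$. By the fixed point formula \cite[Theorem 3.2]{DL}, for each $z\in\bT^\Gamma$ the Lefschetz number of $cz$ on $Y_1$ equals that of $z$ on $Y_1(\cV^c)$. Averaging against $\chi$ shows that $(-1)^{d_1}\tr(c;\kappa)$ is the Euler characteristic of $\coh_c^*(Y_1(\cV^c))[\chi]$. By Lemma \ref{lm:AS} this is $(-1)^{d_1(c)}|V^c|^{1/2}$. This proves Proposition \ref{prop:kappa}(ii).

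\subsection{Unipotent invariants}
The idempotent $\iota$ defines a $\Gamma$-equivariant cocharacter of $\sM$. It gives a weight decomposition $\cV=\cV_{-1}\oplus\cV_0\oplus\cV_1$, with $\cV_1$ corresponding to $\cN$. The forms $b$ and $\omega$ pair $\cV_j$ only with $\cV_{-j}$, and $S=S(\cV_{-1})\times S(\cV_0)\times S(\cV_1)$.

Consider a fibre of $S\to S(\cV_{-1})$. For a symmetric orbit, write $\xi=\xi_{-1}+\xi_0+\xi_1$ according to the weights. The terms of \eqref{eq:herm} which involve $\xi_1$ are
\[\omega(\xi_1,\sigma^l\xi_{-1})+\omega(\sigma^{-l}\xi_{-1},\xi_1)^{q^l}.\]
They define the same Artin--Schreier sheaf as the linear form $\xi_1\mapsto\omega(\xi_1,\sigma^l\xi_{-1}-\sigma^{-l}\xi_{-1})$. So the fibre has no cohomology unless $\sigma^{2l}\xi_{-1}=\xi_{-1}$ for every symmetric orbit. Only finitely many fibres satisfy this. Hence restriction maps $\kappa$ onto the $\chi$-part of the cohomology of the fibre over $0$, namely
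\[Y_1(\cV_0\oplus\cV_1)=Y_1(\cV_0)\times S(\cV_1).\]

An element of $J^1\cap\cN$ has image $(y,1)$ in $\cV\times\bD$ with $y\in\cV_1$, because its diagonal blocks are unipotent. It acts on this fibre by a translation of $S(\cV_1)$. An element of $\sM^\Gamma\cap\cN$ acts on the fibre by conjugation, which fixes $z$ and changes $x$ only by an element of $\cV_1$. So $J\cap\cN$ stabilizes the fibre and leaves its projection to $Y_1(\cV_0)$ invariant.

The trace map along $S(\cV_1)$ therefore gives a $J\cap\cN$-invariant surjection from $\kappa$ onto $\coh_c^*(Y_1(\cV_0))[\chi]$. The latter is non-zero by Lemma \ref{lm:AS}. As $J\cap\cN$ is compact, this proves Proposition \ref{prop:kappa}(iii). \qed

\begin{thebibliography}{LNY}
\bibitem[BH]{BH} C.~J.~Bushnell, G.~Henniart, \emph{The essentially tame local Langlands correspondence, I}, J. Amer. Math. Soc. 18 (2005), 685--710.
\bibitem[BK]{BK} C.~J.~Bushnell, P.~C.~Kutzko, \emph{The admissible dual of $\GL(N)$ via compact open subgroups}, Ann. of Math. Studies 129, Princeton, 1993.
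\bibitem[CS]{CS} Z.~Chen, A.~Stasinski, \emph{The algebraisation of higher Deligne--Lusztig representations}, Selecta Math. 23 (2017).
\bibitem[Da]{Da} E.~C.~Dade, \emph{Monomial characters and normal subgroups}, Math. Z. 178 (1981), 401--420.
\bibitem[De]{De} P.~Deligne, \emph{Applications de la formule des traces aux sommes trigonom\'etriques}, in SGA $4\frac12$, Lecture Notes in Math. 569, 1977.
\bibitem[DL]{DL} P.~Deligne, G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.
\bibitem[Ho]{Ho} R.~Howe, \emph{Tamely ramified supercuspidal representations of $\GL_n$}, Pacific J. Math. 73 (1977), 437--460.
\bibitem[Iv1]{Iv1} A.~B.~Ivanov, \emph{Ramified automorphic induction and zero-dimensional affine Deligne--Lusztig varieties}, arXiv:1512.07530 (numbering of the December 2015 version).
\bibitem[Iv2]{Iv2} A.~B.~Ivanov, \emph{Ordinary $\GL_2(F)$-representations in characteristic two via affine Deligne--Lusztig constructions}, arXiv:1802.02456.
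\bibitem[IN]{IN} A.~B.~Ivanov, S.~Nie, \emph{Deep level Deligne--Lusztig induction for tamely ramified tori}, arXiv:2601.06929.
\bibitem[LNY]{LNY} B.~Liu, S.~Nie, Z.~Yu, \emph{A geometric construction of supercuspidal representations}, arXiv:2610.34326.
\bibitem[Mo]{Mo} A.~Moy, \emph{Local constants and the tame Langlands correspondence}, Amer. J. Math. 108 (1986).
\bibitem[Ni]{Ni} S.~Nie, \emph{Decomposition of higher Deligne--Lusztig representations}, arXiv:2406.06430.
\bibitem[Tak]{Tak} Y.~Takaya, \emph{Characteristic-free approaches around Yu's construction}, arXiv:2605.03638.
\bibitem[Tam]{Tam} G.~K.-F.~Tam, \emph{Transfer relations in essentially tame local Langlands correspondence}, arXiv:1205.2179.
\end{thebibliography}

\end{document}
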